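\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\st}{\,|\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\maxap}{maxAp}

\begin{document}
\title[A Short Proof of Bryant's Criterion]{A Short Proof of Bryant's
Gorenstein Criterion for the Associated Graded Rings of a Numerical
Semigroup Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[[S]]$ be a numerical semigroup ring of multiplicity $e$. Bryant
determined when the associated graded rings of $R$ and $R/x^eR$ are
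Gorenstein. His theorem is proved here in full from the multiplication table
of these rings and textbook facts on graded algebras. The comparison of
Hilbert functions in the original proof is not needed, nor are the theorems
of Kunz, of Garc\'ia, and of Ooishi and Heinzer--Kim--Ulrich. A short proof
of Bryant's formula for the Goto numbers of monomial parameter ideals is also
given.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a parameter ideal of a Noetherian local ring $(R,m)$ of positive
dimension. The colon ideals $Q:m^q$, known as quasi-socle ideals, grow with
$q$ until they equal $R$. \citet{GKM} investigated them in Gorenstein
numerical semigroup rings, and \citet{HS} gave a name to the last step at
which they remain inside the integral closure of $Q$.

\begin{ddef}
The {\em Goto number} of $Q$ is
$$g(Q)=\max\{q\ge 0\st Q:m^q \text{ lies in the integral closure of } Q\}.$$
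\end{ddef}

Now let $R=k[[S]]$ be a numerical semigroup ring of multiplicity $e$, and let
$G$ and $\bar G$ be the associated graded rings of $R$ and $R/x^eR$.
\citet[Theorem 3.14]{Br} proved that $\bar G$ is Gorenstein exactly when $S$
is symmetric and $M$-pure. He also proved that for $M$-pure $S$ the ring $G$
is Cohen-Macaulay exactly when $g(x^eR)$ equals the reduction number $r$ of
$m$, and he deduced a criterion for $G$ to be Gorenstein. The purpose of this
note is to give a simpler proof of this theorem.

Section 2 fixes notation and proves the formula for $g(x^uR)$ in
\citep[Theorem 2.4]{Br}. The original proof of that formula is already
elementary, and the gain is modest: one test replaces four separate
inequalities.

Section 3 contains the main result, Theorem \ref{gor}, whose proof rests on
two observations. First, the socle of $\bar G$ has a basis indexed by the very
elements that occur in the definition of $M$-purity. This decides when
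$\bar G$ is Gorenstein. Second, the inclusion $m^{r+j+1}\subset x^{(j+1)e}R$
shows that a monomial of degree $r$ which survives in $\bar G$ is killed by no
power of the initial form of $x^e$. Its divisors inherit this property, and
that gives the Cohen-Macaulay statement.

Several parts of the argument have precedents. The monomial descriptions of
$G$ and $\bar G$ are standard; see \citep{Ga}, \citep[Section 1]{DMS2} and
\citep{Gu}. The socle computation is the graded analogue of the classical
description of the type of $S$ by its Ap\'ery set \citep{FGH}, and no priority
is claimed for it. The idea of passing from an Ap\'ery element to a maximal
one above it is Bryant's, and it reappears in \citep[Proposition 5.1]{DMS1}
and \citep[Remark 3.1]{DJS1}. Related criteria were obtained for filtrations
of local rings by \citet{HKU2}, and for simplicial affine semigroups by
\citet{DJS2}. What is offered here is a shorter route through the whole
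theorem. Remark \ref{compare} lists the steps it removes.

\section{The Goto Numbers of Monomial Parameter Ideals}

Throughout, $S$ is a {\em numerical semigroup}, that is, an additive submonoid
of $\N_0$ missing only finitely many positive integers. Its least nonzero
element is $e$, and the largest integer outside it is $f$. For $u\in S$, the
{\em order} $\ord(u)$ is the largest number of nonzero elements of $S$,
repetitions allowed, with sum $u$. Thus $\ord(0)=0$, and
$\ord(u+v)\ge\ord(u)+\ord(v)$ for $u,v\in S$. Integers outside $S$ are given
order $-1$.

\begin{ddef}
For an integer $\alpha\ge1$ and for $0\ne u\in S$, put
\begin{enumerate}
\item $\Ap(S;\alpha)=\{w\in S\st w-\alpha\notin S\}$ and $\Ap(S)=\Ap(S;e)$,
\item $T=\{p\in\Z\setminus S\st p+t\in S \text{ whenever } 0\ne t\in S\}$,
\item $\A(u)=\{\alpha\st 1\le\alpha\le e \text{ and } u-\alpha\in S\}$.
\end{enumerate}
\end{ddef}

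These sets are finite and nonempty. The {\em Ap\'ery set} $\Ap(S)$ consists of
the least element of $S$ in each class modulo $e$, and its largest element is
$f+e$. Every integer is uniquely of the form $w+je$ with $w\in\Ap(S)$ and
$j\in\Z$, and it lies in $S$ exactly when $j\ge0$.

Let $k$ be any field. The ring $R=k[[S]]$ consists of the power series in $x$
supported on $S$. It is a one-dimensional Noetherian local domain, with
maximal ideal $m$. The ideals $x^uR$, $m^q$ and $x^uR:m^q$ consist of all
series supported on $u+S$, on $\{w\in S\st\ord(w)\ge q\}$, and on
$$\{b\in S\st b+w-u\in S \text{ for all } w\in S \text{ with } \ord(w)\ge q\},$$
respectively. The integral closure of $x^uR$ is $x^uk[[x]]\cap R$, because
$k[[x]]$ is the normalization of $R$. We abbreviate $g(x^uR)$ to $g(u)$.

\begin{thm}\label{goto}\citep[Theorem 2.4]{Br}
For every $0\ne u\in S$,
$$g(u)=\min_{\alpha\in\A(u)}\ \max_{w\in\Ap(S;\alpha)}\ord(w)
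      =\min_{\alpha\in\A(u)}\ \max_{p\in T}\ \ord(p+\alpha).$$
\end{thm}

\begin{proof}
Fix $q\ge0$ and put $W_\alpha=\{w\in\Ap(S;\alpha)\st\ord(w)\ge q\}$. We show
that each of the three numbers is at least $q$ if and only if
$W_\alpha\ne\emptyset$ for all $\alpha\in\A(u)$. This suffices, since the
condition holds for $q=0$. For the second number there is nothing to prove.

We have $g(u)\ge q$ if and only if $x^uR:m^q$ contains no $x^b$ with $b<u$.
This ideal is closed under multiplication by $x^e$, so it is enough to test
$b=u-\alpha$ with $\alpha\in\A(u)$. Finally, $x^{u-\alpha}\notin x^uR:m^q$
means precisely that $W_\alpha\ne\emptyset$.

For the third number, if $p\in T$ and $\ord(p+\alpha)\ge q$, then
$p+\alpha\in W_\alpha$. Conversely, let $w$ be the largest element of
$W_\alpha$. For $0\ne t\in S$ we have $w+t\notin W_\alpha$ and
$\ord(w+t)\ge q$, so $w+t-\alpha\in S$. Hence $p=w-\alpha$ lies in $T$, and
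$\ord(p+\alpha)\ge q$.
\end{proof}

\section{The Socle and the Gorenstein Property}

For $u,v\in S$, write $u\preceq_M v$ if $v-u\in S$ and
$\ord(v)=\ord(u)+\ord(v-u)$. This partial order and the notion of $M$-purity
were introduced by \citet{Br}. Let $\maxap_M(S)$ be the set of maximal
elements of $\Ap(S)$ under $\preceq_M$.

\begin{ddef}\
\begin{enumerate}
\item $S$ is {\em symmetric} if $f-n\in S$ for every integer $n\notin S$.
\item $S$ is {\em $M$-pure} if $\ord$ is constant on $\maxap_M(S)$.
\end{enumerate}
\end{ddef}

We use the following textbook facts about a finitely generated graded algebra
$A=\bigoplus_{n\ge0}A_n$ over $A_0=k$; see
\citep[Sections 2.1, 3.1, 3.2 and 3.6]{BH}.
\begin{enumerate}
\item[(F1)] If $\dim A=0$, then $A$ is Gorenstein if and only if its socle
$0:A_{>0}$ is one-dimensional over $k$.
\item[(F2)] Let $\dim A=1$, and let $z\in A_1$ satisfy $\dim A/zA=0$. Then $A$
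is Cohen-Macaulay if and only if $z$ is a nonzerodivisor. Moreover, $A$ is
Gorenstein if and only if $z$ is a nonzerodivisor and $A/zA$ is Gorenstein.
\end{enumerate}

Let $G=\gr_m(R)$, a graded ring of dimension one. For $u\in S$ let $y_u\in G$
be the initial form of $x^u$, which has degree $\ord(u)$, and put $z=y_e$. By
the description of $m^q$ in Section 2, the $y_u$ form a $k$-basis of $G$, and
\begin{equation}\label{table}\tag{$\ast$}
y_uy_v=\begin{cases}
y_{u+v}&\text{if }\ord(u+v)=\ord(u)+\ord(v),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $u\preceq_M v$ means that $y_v=y_uy_t$ for some $t\in S$.

Let $\bar G=\gr_{\bar m}(\bar R)$, where $\bar R=R/x^eR$ and $\bar m=m/x^eR$.
The images of the $x^w$ with $w\in\Ap(S)$ and $\ord(w)\ge q$ form a basis of
$\bar m^q$. Hence the natural surjection $G\to\bar G$ has kernel spanned by
the $y_{u+e}$ with $u\in S$, and the images $\bar y_w$ with $w\in\Ap(S)$ form
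a basis of $\bar G$.

The integral closure of $x^eR$ is $m$, so $m^{n+1}=x^em^n$ for all large $n$.
The least $n\ge 0$ for which this equality holds is the {\em reduction number}
$r$.

\begin{lem}\label{top}
The top nonzero degree of $\bar G$ is $g(e)$, and that of $G/zG$ is $r$.
\end{lem}

\begin{proof}
The ideal $x^eR:m^q$ lies in the integral closure $m$ of $x^eR$ if and only if
$m^q\not\subset x^eR$, that is, $\bar m^q\ne0$. This is the first claim. The
component of $G/zG$ in degree $n+1$ is $m^{n+1}/(x^em^n+m^{n+2})$. By
Nakayama's lemma it vanishes if and only if $n\ge r$.
\end{proof}

\begin{lem}\label{socle}
The $\bar y_w$ with $w\in\maxap_M(S)$ form a basis of the socle of $\bar G$.
\end{lem}

\begin{proof}
Multiplication by $\bar y_t$ sends each basis element $\bar y_w$ to zero or to
the basis element $\bar y_{w+t}$, so the images of different basis elements
cannot cancel. The socle is therefore spanned by the basis elements it
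contains. By (\ref{table}), $\bar y_t\bar y_w\ne0$ if and only if
$w+t\in\Ap(S)$ and $w\preceq_M w+t$. So $\bar y_w$ is killed by every
$\bar y_t$ with $t\ne0$ exactly when $w$ is maximal.
\end{proof}

The next statement is part of \citep[Proposition 3.7]{Br}. We prove it
directly.

\begin{lem}\label{one}
$S$ is symmetric and $M$-pure if and only if $\maxap_M(S)$ has exactly one
element.
\end{lem}

\begin{proof}
Put $h=f+e$. As the largest element of $\Ap(S)$, it lies in $\maxap_M(S)$. The
integers outside $S$ are the $w-je$ with $w\in\Ap(S)$ and $j\ge1$, and
$f-(w-je)=(h-w)+(j-1)e$. Hence $S$ is symmetric if and only if $h-w\in S$ for
all $w\in\Ap(S)$.

If $h$ is the only maximal element, then $S$ is $M$-pure, and it is symmetric
because $w\preceq_M h$ for all $w\in\Ap(S)$. Conversely, symmetry gives
$\ord(w)<\ord(h)$ for all $w\ne h$ in $\Ap(S)$, so $M$-purity allows no
maximal element other than $h$.
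\end{proof}

\begin{thm}\label{gor}\citep[Theorem 3.14]{Br}
The following hold for every numerical semigroup $S$ and every field $k$.
\begin{enumerate}
\item $\bar G$ is Gorenstein if and only if $S$ is symmetric and $M$-pure.
\item The equality $g(e)=r$ is necessary for $G$ to be Cohen-Macaulay, and it
is sufficient when $S$ is $M$-pure.
\item $G$ is Gorenstein if and only if $S$ is symmetric and $M$-pure and
$g(e)=r$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine (F1) with Lemmas \ref{socle} and \ref{one}.

(2) By Lemma \ref{top}, (F2) applies to $G$ and $z$. Suppose that $G$ is
Cohen-Macaulay. Then $zy_u\ne0$, and hence $zy_u=y_{u+e}$, for all $u\in S$.
Thus $zG$ is the kernel of $G\to\bar G$, so $G/zG\cong\bar G$ as graded rings.
Comparing top degrees gives $g(e)=r$.

Now suppose that $S$ is $M$-pure and $g(e)=r$. The largest order in $\Ap(S)$
is then $r$. An element of that order is maximal, so all elements of
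$\maxap_M(S)$ have order $r$. Let $v$ be one of them and let $j\ge0$. Since
$v-e\notin S$,
$$x^{v+je}\notin x^{(j+1)e}m^r=m^{r+j+1}.$$
This says that $z^jy_v\ne0$. For $w\in\Ap(S)$, the element $y_w$ divides some
such $y_v$. So $z^jy_w\ne0$, and $z^jy_w=y_{w+je}$ by (\ref{table}). Every
$u\in S$ has the form $w+je$, and therefore $zy_u=y_{u+e}$ for all $u\in S$.
Hence $z$ is a nonzerodivisor and $G$ is Cohen-Macaulay.

(3) Either side implies that $G$ is Cohen-Macaulay, the left side by (F2) and
the right side by (2). So assume that it is. We have just seen that then
$g(e)=r$ and $G/zG\cong\bar G$. By (F2), $G$ is Gorenstein if and only if
$\bar G$ is, and (1) finishes the proof.
\end{proof}

\begin{exs}
Two symmetric semigroups from \citep{Br} show how each half of the criterion
can fail.
\begin{enumerate}
\item For $S=\langle5,6,9\rangle$, the Ap\'ery elements $0,6,9,12,18$ have
orders $0,1,1,2,3$. Although $9+9=18$, we have $\bar y_9^{\,2}=0$. The socle
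of $\bar G$ has basis $\bar y_9,\bar y_{18}$, so $\bar G$ is not Gorenstein.
\item For $S=\langle6,7,15\rangle$, we have $\bar G\cong k[X,Y]/(X^3,Y^2)$
with $X=\bar y_7$ and $Y=\bar y_{15}$. The socle is spanned by $\bar y_{29}$,
of degree $3$, so $\bar G$ is Gorenstein. But $29+6=5\cdot7$ gives
$zy_{29}=0$. Thus $G$ is not Cohen-Macaulay, and $r>3$.
\end{enumerate}
\end{exs}

\begin{rmk}\label{compare}
The original proof of (1) has three stages. The theorem of \citet{K} turns the
symmetry of $S$ into the Gorenstein property of $R$. A counting argument
\citep[Proposition 3.8]{Br}, built on Propositions 3.4, 3.6 and 3.7 of that
paper, turns $M$-purity into the symmetry of the Hilbert function of $\bar G$.
A theorem of \citet{O} and \citet{HKU1} then turns that symmetry into the
Gorenstein property of $\bar G$. Lemmas \ref{socle} and \ref{one} replace all
three stages, and the Gorenstein property of $R$ is never used.

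The original proof of (2) characterizes $r$ by two conditions on the order
function, runs a chain of inequalities between orders, and applies the
criterion of \citet{Ga}. The version in \citep[Remark 3.1]{DJS1} keeps the
chain and that criterion. The version in \citep[Proposition 5.1]{DMS1} uses
the blowup of $S$ and the criterion of \citet{BF}. Here those steps are
replaced by the one displayed line in the proof of Theorem \ref{gor}, together
with the fact that a divisor of a nonzero element is nonzero.
\end{rmk}

\end{document}
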